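\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aff}{\mathbb A}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\sW}{\mathcal W}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Unirationality of $\mathcal H_{9,8}$ via quadrics of rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}
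\subjclass[2020]{14H10, 14H51, 14M15, 14M20}
\keywords{Hurwitz space, unirationality, Lagrangian Grassmannian}

\begin{abstract}
We give a short proof, free of machine computation, of the theorem of Damadi and Schreyer that the Hurwitz space $\sH_{9,8}$ is unirational over $\QQ$. A general cover of degree $8$ and genus $9$ is obtained as the preimage of a line under an explicit linear projection of the Lagrangian Grassmannian $LG(3,6)$ to $\PP^6$.
\end{abstract}

\maketitle

\section{Introduction}

The Hurwitz space $\sH_{g,d}$ classifies covers $f\colon C\to\PP^1$ of degree $d$, with $C$ smooth and connected of genus $g$, whose branch divisor consists of $2g-2+2d$ distinct points. It is irreducible of dimension $2g-2+2d$ by classical work of Clebsch and Hurwitz, and it is defined over $\QQ$; see \cite{Fu}.

\begin{definition}
A variety over a field $k$ is \emph{unirational over $k$} if it receives a dominant rational map, defined over $k$, from an affine space.
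\end{definition}

For $d\le5$ the unirationality of $\sH_{g,d}$ is classical. Further cases are due to Arbarello and Cornalba \cite{AC}, Geiss \cite{Ge}, Schreyer and Tanturri \cite{ST}, and Keneshlou and Tanturri \cite{KT}, among others. A survey can be found in \cite[\S1]{ST}.

Curves of genus $9$ were described by Mukai. Let $W$ be the standard symplectic space of dimension $6$, and let $V\subset\bigwedge^3W$ be the $14$-dimensional kernel of the contraction $\bigwedge^3W\to W$. The Lagrangian subspaces of $W$ form a smooth sixfold
$$X=LG(3,6)\subset\PP(V)=\PP^{13}.$$
Call a $9$-dimensional subspace $\Lambda\subset V$ \emph{transversal} if the scheme $X\cap\PP(\Lambda)$ is smooth of dimension $1$.

\begin{theorem}[Mukai, {\cite[Theorem A and \S2]{Mu}}; see also \cite{IR}]\label{mukai}
If $\Lambda$ is transversal, then $X\cap\PP(\Lambda)\subset\PP(\Lambda)$ is a canonically embedded curve of genus $9$. A smooth curve of genus $9$ arises in this way if and only if it has no $g^1_5$.
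\end{theorem}

Choosing nine points on $X$ and taking their span shows that $\sH_{9,d}$ is unirational for $d\ge9$ \cite[Corollary 1.2]{ST}. This does not reach $d=8$, because eight general points of a curve of genus $9$ do not move in a pencil. That case was settled by Damadi and Schreyer \cite{DS}, whose proof is the only earlier one we know. They construct plane octics with $12$ nodes from pencils of plane quintics, and check the required open conditions on an example computed with Macaulay2.

Our idea is to choose a quadric containing $X$ instead of points on $X$. A general such quadric can be written as $\sum_{i=1}^7\lambda_ix_iy_i$, so skew-symmetric matrices provide linear spaces $\PP^6$ on it. Projection from these spaces produces the general cover in $\sH_{9,8}$. After describing the quadrics in Section 2, we obtain in Section 3 a dominant rational map
$$\Aff^{38}\dashrightarrow\sH_{9,8}$$
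defined over $\QQ$. No example has to be computed, and the auxiliary spaces of nodal plane curves studied in \cite{DS} do not enter.

The link between pencils and quadrics of rank four is classical, see Andreotti and Mayer \cite{AM}. The principle of choosing auxiliary data first and the curve last also underlies \cite{DS} and \cite[Corollary 1.2]{ST}. For other recent parametrizations based on Theorem \ref{mukai}, see \cite{FV} and \cite{RO}.

\section{Preliminaries and Notations}

We work over $\CC$, noting along the way what is defined over $\QQ$. We write $I_2(Y)$ for the space of quadratic forms vanishing on a projective variety $Y$, and identify a quadratic form on $V$ with the corresponding symmetric map $V\to V^*$. As usual, $W^1_8(C)$ is the locus of line bundles of degree $8$ on $C$ with $h^0\ge2$, and $\sW^1_{9,8}\to\sM_9$ is its universal version. We need three standard facts.

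\begin{itemize}
\item[(a)] \emph{Theorems of Max Noether and Martens} \cite[III.2 and IV.5]{ACGH}. A canonically embedded smooth curve $C\subset\PP^8$ of genus $9$ satisfies $\dim I_2(C)=45-24=21$ and $\dim W^1_8(C)\le5$.

\item[(b)] \emph{Kleiman's theorem} \cite{Kl}. Let a connected algebraic group act transitively on a variety $Q$, and let $Y,Y'\subset Q$ be smooth locally closed subvarieties. For a general group element $\gamma$, the scheme $Y\cap\gamma Y'$ is empty or smooth of dimension $\dim Y+\dim Y'-\dim Q$.

\item[(c)] Let $\sH'\supset\sH_{9,8}$ be the coarse moduli space of all maps of degree $8$ from smooth curves of genus $9$ to $\PP^1$. A cover is determined by its branch points and monodromy, so the branch divisor map $\sH'\to\PP^{32}$ has finite fibers. Hence $\sH'\setminus\sH_{9,8}$, the preimage of the discriminant, has dimension at most $31$.
\end{itemize}

The wedge product defines an $\Sp_6$-invariant symplectic form $\sigma$ on $V$. To $\xi\in\fsp_6$ we attach the quadratic form
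$$q_\xi(v)=\tfrac12\,\sigma(\xi v,v).$$
If $v=w_1\wedge w_2\wedge w_3$, then each of the three summands of $\xi v$ shares a factor with $v$, so $\xi v\wedge v=0$. Thus $\xi\mapsto q_\xi$ is an equivariant linear map $\fsp_6\to I_2(X)$. It is injective, since it is nonzero and $\fsp_6$ is simple.

The diagonal element $t=\mathrm{diag}(t_1,t_2,t_3,-t_1,-t_2,-t_3)\in\fsp_6$ acts on $V$ with the fourteen weights $\pm t_i$ and $\pm t_1\pm t_2\pm t_3$. Pick one weight from each opposite pair and call these $\lambda_1(t),\dots,\lambda_7(t)$. A symplectic basis of weight vectors, defined over $\QQ$, gives coordinates $x_1,\dots,x_7,y_1,\dots,y_7$ on $V$ in which
\begin{equation}\label{split}
q_t=\sum_{i=1}^7\lambda_i(t)\,x_iy_i .
\end{equation}

In the next two statements $\Lambda$ is transversal and $C=X\cap\PP(\Lambda)\subset\PP(\Lambda)$.

\begin{lemma}\label{kernel}
Let $q\in I_2(X)$, and let $v\in\Lambda$ represent a point of $C$. If $v\in\ker(q|_\Lambda)$, then $v\in\ker q$.
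\end{lemma}

\begin{proof}
The differential of $q$ at $v$ vanishes on $\Lambda$ and on the tangent space at $v$ of the cone over $X$. By transversality these two spaces span $V$.
\end{proof}

The following proposition is known. The identification of $I_2(X)$ with $\fsp_6$ is an instance of a general fact about Legendrian varieties \cite{Bu}.

\begin{proposition}\label{lift}
The maps $\fsp_6\to I_2(X)\to I_2(C)$ are isomorphisms.
\end{proposition}

\begin{proof}
The first map is injective, and the outer spaces have dimension $21$ by (a). So it suffices to show that the restriction map is injective. Suppose $q|_\Lambda=0$. Since $C$ spans $\PP(\Lambda)$, Lemma \ref{kernel} gives $\Lambda\subset\ker q$. Hence $q$ is a polynomial in five linear forms defining $\Lambda$. By transversality these forms have independent differentials at a point of the cone over $X$, so they are algebraically independent on that cone. Therefore $q=0$.
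\end{proof}

\section{Construction}

Let $C$ be a canonical curve and $L$ a line bundle on it. Two pencils $\langle s_1,s_2\rangle\subset H^0(L)$ and $\langle u_1,u_2\rangle\subset H^0(\omega_C\otimes L^{-1})$ give linear forms $z_{ij}=u_is_j$, and $C$ lies on the quadric $z_{11}z_{22}-z_{12}z_{21}=0$. If $C$ is a linear section of $X$, this quadric extends uniquely to a quadric containing $X$. The key point is that a \emph{nondegenerate} extension forces both pencils to be complete of degree $8$.

\begin{proposition}\label{pencil}
Let $\Lambda$ be transversal and $C=X\cap\PP(\Lambda)$. Suppose that $q\in I_2(X)$ is nondegenerate and that
$$q|_\Lambda=z_{11}z_{22}-z_{12}z_{21}$$
with linearly independent $z_{ij}\in\Lambda^*=H^0(\omega_C)$. Then the $z_{ij}$ have no common zero on $C$. Moreover, there are a line bundle $L$ of degree $8$, a basis $s_1,s_2$ of $H^0(L)$ and a basis $u_1,u_2$ of $H^0(\omega_C\otimes L^{-1})$ such that $z_{ij}=u_is_j$.
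\end{proposition}

\begin{proof}
A common zero on $C$ would lie in $\ker q$ by Lemma \ref{kernel}, so there is none. The $z_{ij}$ therefore map $C$ to the quadric $\PP^1\times\PP^1\subset\PP^3$. This gives $z_{ij}=u_is_j$ with base point free pencils $\langle s_1,s_2\rangle\subset H^0(L)$ and $\langle u_1,u_2\rangle\subset H^0(\omega_C\otimes L^{-1})$. Their degrees add up to $16$, and both are at least $6$ because $C$ has no $g^1_5$. Hence $d=\deg L\le10$. It suffices to prove $h^0(L)=2$. By symmetry we then also have $h^0(\omega_C\otimes L^{-1})=2$, and Riemann--Roch gives $d=8$.

After a change of basis of determinant $1$, we may assume that $s_1$ has $d$ distinct zeros $p_1,\dots,p_d$. The point $p_i$ is represented by the nonzero vector
$$v_i\in\Lambda=H^0(\omega_C)^*,\qquad v_i(\eta)=\Res_{p_i}\Bigl(\frac{s_2}{s_1}\,\eta\Bigr),$$
and the residue theorem says that $v_1+\dots+v_d=0$.

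For $s\in H^0(L)$, let $q^s\in I_2(X)$ be the unique extension of
$$(u_1s_1)(u_2s)-(u_1s)(u_2s_1)\in I_2(C)$$
given by Proposition \ref{lift}. It is linear in $s$, and $q^{s_2}=q$. If $s(p_i)=0$, then all four linear forms in this expression vanish at $v_i$, so $v_i\in\ker q^s$ by Lemma \ref{kernel}.

Now suppose that $s\notin\langle s_1,s_2\rangle$, and put $\mu_i=(s/s_2)(p_i)$. Applying the last observation to $s-\mu_is_2$ gives
$$q^{-1}q^s\,v_i=\mu_iv_i .$$
The eigenspaces of $q^{-1}q^s\colon V\to V$ are independent, so the relation $\sum v_i=0$ splits into the relations
$$\sum_{i\,:\,\mu_i=\mu}v_i=0\qquad(\mu\in\CC).$$
The $\mu_i$ are not all equal, since otherwise $s-\mu_1s_2$ would be a multiple of $s_1$. Some value is therefore taken at least once and at most $d/2\le5$ times. So at most five of the $p_i$ form a linearly dependent set in canonical space. By Riemann--Roch their sum moves in a pencil, which is impossible because $C$ has no $g^1_5$.
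\end{proof}

We now choose the quadric first, then a linear space on it, and the curve last.

\begin{enumerate}
\item Choose $t\in\CC^3$ with all $\lambda_i(t)\ne0$, so that $q_t$ is nondegenerate.
\item Choose a skew-symmetric $7\times7$ matrix $S$. Define a surjection $\ell\colon V\to\CC^7$ by
$$\ell_i=\lambda_i(t)\,y_i-(Sx)_i ,$$
and let $M=\ker\ell$.
\item Choose independent vectors $\alpha,\beta\in\CC^7$, and put $\Lambda=\ell^{-1}\langle\alpha,\beta\rangle$ and $C=X\cap\PP(\Lambda)$.
\item Write $\ell|_\Lambda=z_{11}\alpha+z_{12}\beta$ with $z_{11},z_{12}\in\Lambda^*$, and put $f=(z_{11}:z_{12})$.
\end{enumerate}

These choices involve $3+21+14=38$ parameters. Let $B\subset\Aff^{38}$ be the open set of choices $(t,S,\alpha,\beta)$ for which $\Lambda$ is transversal.

Since $S$ is skew-symmetric, \eqref{split} gives $q_t=\sum x_i\ell_i$. Thus $M$ is isotropic for $q_t$, and
$$q_t|_\Lambda=z_{11}z_{22}-z_{12}z_{21},\qquad z_{22}=\sum\alpha_ix_i,\quad z_{21}=-\sum\beta_ix_i .$$
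The four forms $z_{ij}$ are independent, because $x_1,\dots,x_7,z_{11},z_{12}$ are coordinates on $\Lambda$. At every point of $B$, Proposition \ref{pencil} shows that
$$f=(z_{11}:z_{12})=(z_{21}:z_{22})=(s_1:s_2)\colon C\longrightarrow\PP^1$$
has degree $8$. The first two expressions together define $f$ on the whole family of curves over $B$. We obtain a morphism $\Phi\colon B\to\sH'$ defined over $\QQ$.

\begin{theorem}\label{main}
The set $B$ is nonempty, and $\Phi$ induces a dominant rational map $\Aff^{38}\dashrightarrow\sH_{9,8}$.
\end{theorem}

\begin{proof}
\emph{Transversality.} We show that every $t$ allowed in step (1) occurs in $B$. Make any choices in steps (2) and (3). The group $\SO(q_t)$ acts transitively on the smooth $12$-dimensional quadric $Q=\{q_t=0\}$, which contains $X$. The intersection $K=Q\cap\PP(\Lambda)$ is a $7$-dimensional quadric of rank $4$, smooth away from its vertex $\PP^4$. Let $\gamma\in\SO(q_t)$ be general. By (b), $X$ misses the vertex of $\gamma K$, since $6+4<12$. Applying (b) to the smooth locus of $K$, we see that the scheme
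$$X\cap\PP(\gamma\Lambda)=X\cap\gamma K$$
is smooth of dimension $6+7-12=1$. It is nonempty because a sixfold meets every $\PP^8$ in $\PP^{13}$. So $\gamma\Lambda$ is transversal.

The open condition $\gamma M\cap\{x=0\}=0$ holds for $\gamma=1$, hence for general $\gamma$. So $\gamma M$ has equations $\lambda_i(t)y_i=(S'x)_i$ for some matrix $S'$, which is skew-symmetric because $\gamma M$ is isotropic. Since $\gamma\Lambda\supset\gamma M$, the pair $(\gamma M,\gamma\Lambda)$ again comes from steps (2) and (3), as required.

\emph{Dominance.} Let
$$Z\subset\PP(I_2(X))\times\GG(7,V)\times\GG(9,V)$$
be the constructible set of all $\Sp_6$-translates of the triples $([q_t],M,\Lambda)$ coming from $B$. A general element of $\fsp_6$ is conjugate to a general diagonal element, so by Proposition \ref{lift} the set $Z$ dominates $\PP(I_2(X))=\PP^{20}$. For fixed $t$, the pairs $(M,\Lambda)$ correspond bijectively to the pairs $(S,\langle\alpha,\beta\rangle)$, and we have just seen that the transversal ones form a nonempty open set. Its dimension is $21+\dim\GG(2,7)=31$. Hence
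$$\dim Z\ge20+31=51 .$$

Fix a transversal $\Lambda$, with curve $C$, and let $Z_\Lambda$ be the fiber of $Z$ over $\Lambda$. For $([q],M)\in Z_\Lambda$, in the notation of Proposition \ref{pencil}, the subspace $M\subset\Lambda$ is cut out by $u_1s_1$ and $u_1s_2$. Thus $E=C\cap\PP(M)$ is the divisor of $u_1$, and we get a map
$$Z_\Lambda\longrightarrow W^1_8(C),\qquad([q],M)\longmapsto L=\omega_C(-E).$$
Its fibers have dimension at most $1$. Indeed, both pencils are complete, so $L$ determines $q|_\Lambda$ up to a scalar, and hence $[q]$ by Proposition \ref{lift}. The subspace $M$ is then determined by $E\in|\omega_C\otimes L^{-1}|=\PP^1$. By (a) it follows that $\dim Z_\Lambda\le1+5=6$.

Now $\dim\GG(9,V)=45=51-6$. Therefore $Z$ dominates $\GG(9,V)$ with general fiber of dimension $6$, and for general $\Lambda$ the image of $Z_\Lambda$ in $W^1_8(C)$ has dimension $5$.

A general curve of genus $9$ has no $g^1_5$, so the transversal subspaces dominate $\sM_9$ by Theorem \ref{mukai}. Translation by $\Sp_6$ does not change the isomorphism class of $(C,L)$. The construction therefore yields a general curve $C$ together with a $5$-dimensional family of line bundles $L=f^*\mathcal O(1)$ on it. By changing the basis $\alpha,\beta$ of the plane $\langle\alpha,\beta\rangle$ we can compose $f$ with any automorphism of $\PP^1$. As $\mathrm{Aut}(C)$ is finite,
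$$\dim\Phi(B)\ge24+5+3=32 .$$
By (c), a dense open subset of $B$ maps to $\sH_{9,8}$. Its image is dense, since $\sH_{9,8}$ is irreducible of dimension $32$.
\end{proof}

\begin{corollary}
The spaces $\sH_{9,8}$ and $\sW^1_{9,8}$ are unirational over $\QQ$, and hence over $\CC$.
\end{corollary}

\begin{proof}
The map in Theorem \ref{main} is defined over $\QQ$, and dominance can be tested over $\CC$. The forgetful map $\sH_{9,8}\to\sW^1_{9,8}$ is defined over $\QQ$ and is dominant \cite{AC}.
\end{proof}

\begin{remark}
Hurwitz schemes exist over the integers \cite{Fu}, and a dominant rational map over $\QQ$ stays dominant modulo almost every prime. So the same formulas show that $\sH_{9,8}$ is unirational over $\mathbb F_p$ for all sufficiently large $p$, as was also observed in \cite{DS}.
\end{remark}

\end{document}
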